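# A short proof of the vertex distribution for I-segments of STIT tessellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thäle, Weiß and Nagel determined the distribution of the number of vertices inside the typical I-segment of a spatial STIT tessellation. We prove their theorem directly from the definition of the model, for every directional distribution, together with the joint law of length, direction, birth times and vertex types. The key observation is that, along a single line of descent, STIT cells have the same law as the cells of a growing Poisson plane arrangement. This reduces the difficult part of the earlier proofs to one application of the ordinary Mecke formula. The argument works in every dimension.

## 1. The theorem

Let $S_+$ be a Borel half-sphere in $\mathbb R^3$ containing exactly one of each pair of unit vectors $\pm v$. Let $\mathcal R$ be a probability measure on $S_+$ whose support spans $\mathbb R^3$. Give the planes $\{x:\langle x,v\rangle=p\}$, $p\in\mathbb R$, the measure $\Lambda=dp\,\mathcal R(dv)$, and write $\Lambda[K]$ for the measure of the planes meeting a set $K$. Then $\Lambda[\{x\}]=0$ for every point $x$. For a segment $L$ of length $\ell$ and direction $u$,

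$$
\Lambda[L]=\lambda(u)\ell,\qquad \lambda(u):=\int|\langle u,v\rangle|\,\mathcal R(dv)>0 .
$$

The *STIT process* in a convex polytope $W$ starts with the single cell $W$. Each cell, independently of the others, is split by a plane $h$ meeting it at rate $\Lambda(dh)$. No cell splits at a rate above $\Lambda[W]$, so there is no explosion. The STIT process in $\mathbb R^3$ is the stationary process whose restriction to every $W$ is the one just described ([6]; see also [5, §2]). Its existence, which the theorem presupposes, is the only fact about STIT that we assume.

Stop the process at time $t>0$. When a cell $c$ is split by $h$, the polygon $c\cap h$ is called an *I-polygon*, and its sides are *I-segments*. Each I-segment lies in one older I-polygon, its *carrier*. Write the segment as $L=[x,x+\ell u]$ with $u\in S_+$. Let $s$ be its birth time and $r<s$ the birth time of its carrier.

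A *vertex* is a point that equals the intersection of all cells containing it. A vertex in the relative interior of $L$ is created by a third polygon. It has *type T* if that polygon lies on the same side of the carrier as $c\cap h$, and *type X* otherwise. Let $T$ and $X$ count these vertices, and put $N=T+X$.

The law of the *typical* I-segment is the mean counting measure of the marks $(u,\ell,s,r,T,X)$ of the segments with $x\in[0,1]^3$, normalised to have mass one. Put

$$
\nu(dv)=|\det(v_1,v_2,v_3)|\,\mathcal R(dv_1)\mathcal R(dv_2)\mathcal R(dv_3),\qquad \zeta=\nu(S_+^3)\in(0,1].
$$

**Theorem 1** (Thäle, Weiß and Nagel [10]). *The typical I-segment has the following properties.*

**(a)** *The pair $(s,r)$ has density $3s/t^3$ on $\{0<r<s<t\}$ and is independent of $u$. The law of $u$ is that of the direction of $v_1^\perp\cap v_2^\perp$ under $\nu/\zeta$.*

**(b)** *Given $(u,s,r)$, the length $\ell$ is exponential with rate $s\lambda(u)$.*

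**(c)** *Given $(u,\ell,s,r)$, the counts $T$ and $X$ are independent Poisson variables with means $2(t-s)\lambda(u)\ell$ and $(t-r)\lambda(u)\ell$.*

**(d)** *For all integers $m,n\ge0$,*

$$
\mathbb P(N=n)=3\int_0^1\!\!\int_0^1(1-a)^3\,\frac{\big(3-(1-a)(3-b)\big)^n}{\big(3-(1-a)(2-b)\big)^{n+1}}\,db\,da,
$$

$$
\mathbb P(T=m,X=n)=3\cdot2^m\binom{m+n}{m}\int_0^1\!\!\int_0^1\frac{(1-a)^3a^m\big(1-(1-a)(1-b)\big)^n}{\big(3-(1-a)(2-b)\big)^{m+n+1}}\,db\,da .
$$

This statement contains all three theorems of [10]. The direction law in (a) is their $\mathcal R_{\rm typ}$, because integrating $|\det(v_1,v_2,v_3)|$ over $v_3$ gives $|v_1\times v_2|\,\lambda(u)$.

## 2. Earlier proofs and what is new

The planar formula is due to Mecke, Nagel and Weiß [4] and Thäle [9]. In three dimensions, the main difficulty is to find the *joint* law of the segment and the birth time of its carrier, that is, (a) and (b). I know of three derivations.

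- **Thäle, Weiß and Nagel [10]** start from Schreiber and Thäle's comparison of STIT with Poisson hyperplanes [8], which is proved using martingales and an operator differential equation. That comparison does not record the carrier's birth time. They recover it using iteration stability, earlier mean value formulas, length-weighted segments and a Palm inversion for residual lengths.
- **Nguyen and Thäle [7]** give a shorter argument for all dimensions. It also relies on [8], together with iteration stability, scaling, intersection formulas and changes of weighting. It further uses the conditional independence of the segment and the earlier birth times given the last one, which is attributed there to the Markov property.
- **Nagel, Nguyen, Thäle and Weiß [5]** prove that conditional independence, and the vertex formula in all dimensions, from a Mecke-type formula for STIT processes. They derive that identity from the global construction of the process.

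Hug and Thäle [1] recently followed the Mecke-type route to obtain the analogous distribution on the two-dimensional sphere. They also cite a monograph on STIT tessellations, which I have not been able to consult.

**What is new here is the proof.** Lemma 1 below compares entire ancestral lines of cells, so it retains all birth times automatically. Parts (a) and (b) then follow from a count of triples of Poisson planes. The proof needs no martingales, iteration stability, scaling, mean value formulas, length weighting or Mecke-type formula for STIT.

Several ingredients come from earlier work. Attaching a Poisson process to each cell goes back to [3]. Following one line of descent is the standard first-moment method for branching processes. The count of Poisson faces refines the one in [8]. Lemma 2 is the known linear section property [6], reproved here, and the three-cell picture and final integration follow [10].

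Besides basic properties of Poisson processes, we use the multivariate Mecke formula [2, Chapter 4]. For a Poisson process $\Pi$ with diffuse $\sigma$-finite intensity $\mu$ and measurable $F\ge0$,

$$
\mathbb E\sum_{\substack{\xi_1,\dots,\xi_k\in\Pi\\ \text{distinct}}}F\big(\xi_1,\dots,\xi_k;\Pi\setminus\{\xi_1,\dots,\xi_k\}\big)=\int\mathbb E F(\xi_1,\dots,\xi_k;\Pi)\,\mu^{k}(d\xi).\tag{1}
$$

## 3. Proof of Theorem 1

### Step 1. One line of descent

Fix a polytope $W$. Label cells by finite words $w$ in the letters $+$ and $-$. The *ancestors* of $w$ are its proper prefixes. Give each word a Poisson process $\Pi_w$ of pairs (time, plane), with intensity $ds\,\Lambda(dh)$.

The cell $c_\varnothing=W$ is born at time $0$. Once $c_w$ is born, let $(\tau_w,h_w)$ be the first later point of $\Pi_w$ whose plane meets the interior of $c_w$. At time $\tau_w$, the polygon $P_w=c_w\cap h_w$ splits $c_w$ into $c_{w+}$ and $c_{w-}$. Consider two versions of this construction.

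- **Independent model.** The $\Pi_w$ are independent. This is the STIT process.
- **Shared model.** All $\Pi_w$ equal one process $\Pi$. Each arriving plane then cuts every current cell that it crosses, so we obtain a growing Poisson plane arrangement.

The *lineage* of $w$ is the list of pairs $(\tau_y,h_y)$, where $y$ runs over $w$ and its ancestors.

**Lemma 1.** *For each word $w$, the lineage of $w$ has the same law in both models.*

*Proof.* This is clear for the empty word. Otherwise, condition on the lineage of the parent of $w$, which determines $c_w$ and its birth time $\sigma$. In both models, the points of $\Pi_w$ after $\sigma$ still form a Poisson process of intensity $ds\,\Lambda(dh)$. In the independent model, this holds because $\Pi_w$ has not been used. In the shared model, it is the strong Markov property, since $\sigma$ is a stopping time and only points up to $\sigma$ have been used. Hence $(\tau_w,h_w)$ has the same conditional law in both models, and induction finishes the proof. ∎

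Since $\Lambda[\{x\}]=0$, formula (1) shows that the planes of $\Pi$ are almost surely in *general position*: the intersection of any $j$ of them is empty or has codimension $j$. By Lemma 1, the same holds along every STIT lineage.

Thus, in either model, a side $L\subset\operatorname{int}W$ of $P_w$ lies in $h_z$ for exactly one ancestor $z$. Its carrier is $P_z$, and its times are $s=\tau_w$ and $r=\tau_z$. These data are all functions of the lineage of $w$.

Let $f(x,u,\ell,s,r)\ge0$ be measurable and vanish unless $[x,x+\ell u]\subset\operatorname{int}W$. Applying Lemma 1 to each word separately, we see that

$$
M(f):=\mathbb E\sum_{w:\ \tau_w\le t}\ \sum_{L\text{ side of }P_w}f(x,u,\ell,s,r)
$$

**is the same in both models.**

### Step 2. Counting segments

We compute $M(f)$ in the shared model. When a plane $g_1$ arrives at time $s$, the earlier planes induce a line arrangement on it. The polygons born at time $s$ are the regions of this arrangement within $W$. Their sides in $\operatorname{int}W$ are the edges of the arrangement that lie there, each counted twice.

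By general position, an edge $[x,x+\ell u]$ lies on exactly one earlier plane $g_2$, and its starting point $x$ lies on exactly one further earlier plane $g_3$. So the edge determines a triple of distinct points

$$
(s,g_1),\ (r,g_2),\ (q,g_3)\in\Pi,\qquad r,q<s\le t,
$$

with linearly independent normals $v_1,v_2,v_3$. Conversely, each such triple determines one edge: start at $x=g_1\cap g_2\cap g_3$, and follow $g_1\cap g_2$ in its direction $u\in S_+$ until the next plane that arrived before time $s$.

Apply (1) to these triples. The right-hand side is evaluated by three observations.

1. For a fixed triple, $\ell>\ell_0$ means that no plane of $\Pi$ arriving before $s$ meets $(x,x+\ell_0u]$. This has probability $e^{-s\lambda(u)\ell_0}$.
2. The offsets of the three planes are $p_i=\langle x,v_i\rangle$, so $dp_1\,dp_2\,dp_3=|\det(v_1,v_2,v_3)|\,dx$.
3. Integration over $q\in(0,s)$ gives a factor $s$.

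Therefore

$$
M(f)=2\int_{\mathbb R^3}dx\int\nu(dv)\iint_{0<r<s<t}s\,dr\,ds\int_0^\infty f(x,u,\ell,s,r)\,s\lambda(u)e^{-s\lambda(u)\ell}\,d\ell,\tag{2}
$$

where $u$ is the direction of $v_1^\perp\cap v_2^\perp$.

By Step 1, (2) holds for STIT. Restricting the whole-space process to $W$ changes neither the I-segments contained in $\operatorname{int}W$ nor their marks. Letting $W\uparrow\mathbb R^3$, monotone convergence gives (2) for the whole-space process and every measurable $f\ge0$. The total mass over $x\in[0,1]^3$ is $2\zeta t^3/3$. Dividing by it proves **(a)** and **(b)**.

### Step 3. Counting vertices

From now on we work in the independent model.

**Lemma 2.** *Let $L$ be a fixed segment in a polytope $c$, possibly on its boundary. Run the STIT process in $c$ for a time $\theta$. Almost surely, the cells meeting $L$ divide it into non-overlapping subsegments, one for each such cell. The number of division points is Poisson with mean $\theta\Lambda[L]$, and any fixed point is almost surely not a division point.*

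*Proof.* Suppose the current pieces are $L_1,\dots,L_k$, belonging to distinct cells. The next splitting plane almost surely avoids their endpoints and any fixed point. So a split of the cell of $L_i$ either passes $L_i$ to one daughter or divides it between the two. The latter happens at rate $\Lambda[L_i]$. Whatever the past, the number of division points therefore increases by one at the constant rate $\sum_i\Lambda[L_i]=\Lambda[L]$. It is thus a Poisson process in time. ∎

Fix $w$ and condition on its lineage, with $s=\tau_w\le t$. Let $L\subset\operatorname{int}W$ be a side of $P_w$, with carrier $P_z$ and $r=\tau_z$. For each ancestor $y$ of $w$, let $y^*$ be the child of $y$ that is not a prefix of $w$. The cells $c_{w+}$, $c_{w-}$ and all the $c_{y^*}$ tile $W$. From their birth times on, these tiles evolve as independent STIT processes, because they use disjoint families of Poisson processes, none of which was used by the lineage.

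We have $c_{y^*}\cap c_w=h_y\cap c_w$. Since $L$ lies on one side of $h_y$, this plane either contains $L$, which happens only for $y=z$, or misses its relative interior. So exactly three tiles meet the relative interior of $L$:

$$
c_{w+}\text{ and }c_{w-},\text{ born at time }s,\qquad\text{and}\qquad c_{z^*},\text{ born at time }r.
$$

Their intersection is $P_w\cap h_z=L$.

Apply Lemma 2 in each of them. We obtain three independent, and hence almost surely disjoint, sets of division points. Their sizes are Poisson with means

$$
(t-s)\Lambda[L],\qquad(t-s)\Lambda[L],\qquad(t-r)\Lambda[L].
$$

For a point in the relative interior of $L$, the intersection of all cells containing it at time $t$ equals the intersection of the pieces containing it in these three subdivisions. The point is therefore a vertex exactly when it is a division point. The first two tiles lie on the same side of the carrier as $P_w$ and give the T-vertices. The third gives the X-vertices.

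This conditional law of $(T,X)$ depends on the lineage only through $(u,\ell,s,r)$. Summing over words and sides, and letting $W\uparrow\mathbb R^3$, proves **(c)**.

### Step 4. The formulas

Given $(s,r)$, part (b) says that $\lambda(u)\ell$ is exponential with rate $s$. Put $A=2(t-s)+(t-r)$. By (c),

$$
\mathbb P(N=n\mid s,r)=\int_0^\infty se^{-s\xi}\,e^{-A\xi}\frac{(A\xi)^n}{n!}\,d\xi=\frac{sA^n}{(s+A)^{n+1}}.\tag{3}
$$

The same integral with two Poisson factors gives

$$
\mathbb P(T=m,X=n\mid s,r)=\binom{m+n}{m}\frac{s\,\big(2(t-s)\big)^m(t-r)^n}{(s+A)^{m+n+1}}.
$$

Integrate against the density in (a), and substitute $s=t(1-a)$ and $r=s(1-b)$. Then

$$
\frac{3s}{t^3}\,dr\,ds=3(1-a)^2\,db\,da,\qquad \frac At=3-(1-a)(3-b),\qquad\frac{s+A}{t}=3-(1-a)(2-b).
$$

This gives **(d)** and completes the proof. ∎

## 4. All dimensions

The same proof yields the general formulas of [7] and [5]. In $\mathbb R^d$, $d\ge2$, define the model using hyperplanes. The I-segments, also called maximal segments, are the edges of the dividing $(d-1)$-polytopes. Put

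$$
\Delta=\{0<r_1<\dots<r_{d-2}<s<t\},\qquad A=2(t-s)+\sum_{i=1}^{d-2}(t-r_i).
$$

**Theorem 2** ([7], [5]). *The probabilities that the typical and the length-weighted typical I-segment have exactly $n$ interior vertices are, respectively,*

$$
\frac{d\,(d-2)!}{t^d}\int_\Delta\frac{s^2A^n}{(s+A)^{n+1}}\,dr\,ds
\qquad\text{and}\qquad
\frac{(n+1)(d-1)!}{t^{d-1}}\int_\Delta\frac{s^2A^n}{(s+A)^{n+2}}\,dr\,ds .
$$

*Proof.* Both lemmas and the general position statement hold in every dimension.

In Step 2, an edge of the arrangement in $g_1$ now lies on exactly $d-2$ earlier hyperplanes, with times $r_1<\dots<r_{d-2}$. It is an edge of $2^{d-2}$ regions, one for each choice of sides of these hyperplanes. Its starting point lies on one further hyperplane, with time $q<s$.

Applying (1) with $k=d$ gives (2) with three changes: the factor $2$ becomes $2^{d-2}$, the determinant is $d\times d$, and the times are integrated over $\Delta$. Here $u$ is the direction of $v_1^\perp\cap\dots\cap v_{d-1}^\perp$. Since $\int_\Delta s\,dr\,ds=t^d/(d\,(d-2)!)$, the times have density $d\,(d-2)!\,s/t^d$ and are independent of $u$. The length is again conditionally exponential with rate $s\lambda(u)$.

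In Step 3, exactly $d$ tiles meet the relative interior of $L$, and their intersection is $L$. Two are born at time $s$, and one at each time $r_i$. Hence $N$ is conditionally Poisson with mean $A\lambda(u)\ell$, and (3) gives the first formula.

The length-weighted probability is $\mathbb E[\ell\,\mathbf 1\{N=n\}]/\mathbb E\ell$. The second formula follows from

$$
\mathbb E\big[\ell\,\mathbf 1\{N=n\}\mid u,s,r\big]=\frac{(n+1)sA^n}{\lambda(u)(s+A)^{n+2}},\qquad
\mathbb E\ell=\frac{d}{(d-1)t}\,\mathbb E\frac1{\lambda(u)}.
$$

The factor $\mathbb E[1/\lambda(u)]$ cancels. It is finite because $\lambda$ is continuous and positive on the sphere. ∎

## 5. Two remarks

**Why the density is $3s/t^3$.** In Step 2, the three planes through the starting point of the typical segment have the arrival times of three independent uniform points in $(0,t)$. The segment is born at the largest of these times, and its carrier at one of the other two, chosen with equal probability.

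**Moments.** For $d=3$, parts (b) and (c) give the mixed factorial moments

$$
\mathbb E\big[(T)_j(X)_k\mid s,r\big]=(j+k)!\,\Big(\frac{2(t-s)}s\Big)^j\Big(\frac{t-r}s\Big)^k .
$$

Integrating against $3s/t^3$ yields

$$
\mathbb ET=\mathbb EX=1,\qquad \operatorname{Var}T=8,\qquad \operatorname{Var}X=\tfrac{11}3,\qquad \mathbb E[TX]=5,
$$

and shows that the third moments are infinite. Thus $\mathbb EN=2$ and $\operatorname{Var}N=59/3$, as in [10]. The covariance of $T$ and $X$ is $4$. The value $8$ stated in the arXiv version of [10] is $\operatorname{Var}N-\operatorname{Var}T-\operatorname{Var}X$, which is twice the covariance.
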